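# A short uniform proof of the Pevtsova–Stark theorem on elementary subalgebras of maximal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple algebraic group, not of type $A_2$ or $G_2$, in separably good characteristic. Pevtsova and Stark proved that the elementary subalgebras of maximal dimension in $\operatorname{Lie}G$ form a disjoint union of flag varieties. Their proof goes type by type and uses a computer. We give a short uniform proof that needs neither the list of largest commuting sets of roots nor their size. It also covers all odd bad primes.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a simple algebraic group over $k$ with Lie algebra $\mathfrak g$. Fix a maximal torus $T$ and a Borel subgroup $B\supset T$, with roots $\Phi$, positive roots $\Phi^+$ and root spaces $\mathfrak g_\alpha$.

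A subalgebra of $\mathfrak g$ is *elementary* if it is abelian and the $p$-th power map vanishes on it. Let $r$ be the largest dimension of such a subalgebra. Those of dimension $r$ form a closed $G$-stable subvariety $\mathbb E(\mathfrak g)$ of the Grassmannian $\operatorname{Gr}(r,\mathfrak g)$ [CFP], taken with its reduced structure.

Two roots *commute* if their sum is not in $\Phi\cup\{0\}$. A set $R\subset\Phi^+$ is an *ideal* if $(R+\Phi^+)\cap\Phi\subset R$. Among the commuting subsets of $\Phi^+$ of largest cardinality, let $\mathcal I$ be the set of those that are ideals. Put
$$\mathfrak a_R=\bigoplus_{\alpha\in R}\mathfrak g_\alpha,\qquad P_R=\operatorname{Stab}_G(\mathfrak a_R).$$

**Theorem.** *Suppose that $G$ is not of type $A_2$ or $G_2$, that the simply connected covering $G_{\rm sc}\to G$ is separable, and that $p\neq2$ unless $G$ has type $A$. Then the orbit maps induce an isomorphism*
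$$\coprod_{R\in\mathcal I}G/P_R\ \xrightarrow{\ \sim\ }\ \mathbb E(\mathfrak g).$$

### Previous results

Malcev [M], extending work of Schur, classified the abelian subalgebras of maximal dimension in complex simple Lie algebras type by type. Suter [S] found a uniform formula for that dimension. Carlson, Friedlander and Pevtsova [CFP] determined $\mathbb E(\mathfrak g)$ for special linear and symplectic groups.

Pevtsova and Stark [PS, Theorem 4.11] proved the Theorem when $p$ is *separably good*, meaning that $p$ is good and $G_{\rm sc}\to G$ is separable. This implies our hypotheses on $p$, since $2$ is bad outside type $A$. To my knowledge, theirs is the only proof covering all the types. It has three main ingredients:

1. the enumeration of all largest commuting sets of positive roots (there are 134 in type $E_8$);
2. the solution of the commutator equations for each such set of leading terms, done by computer in types $E_6$, $E_8$ and $F_4$;
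3. a theorem of Levy, McNinch and Testerman [LMT], which moves an elementary subalgebra into $\operatorname{Lie}B$.

Pan [P] later applied the same method in dimension $r-1$. For Malcev's problem in Chevalley algebras, see also [LS].

### What is new

The proof below uses none of these three ingredients and relies only on textbook facts. Its core is a case-free inequality for the ideals in $\mathcal I$ (Proposition 2). This inequality forces each orbit $G\cdot\mathfrak a_R$ to be open in $\mathbb E(\mathfrak g)$, and Borel's fixed point theorem then leaves no room for other orbits.

The Theorem also includes cases not covered by [PS]: $p=3$ in types $F_4,E_6,E_7,E_8$, and $p=5$ in type $E_8$.

The strategy of studying a variety of subspaces near its Borel-fixed points was used by Draisma, Kraft and Kuttler [DKK] for nilpotent subspaces. The use of $T$-stable curves goes back to Carrell and Peterson [C]. Lemma 1 is essentially in [PS], and we reprove it.

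## 2. Conventions and the closed orbits

A separable isogeny identifies the restricted Lie algebras and the flag varieties, so we assume that $G$ is simply connected. Write $\mathfrak g_0=\mathfrak t=\operatorname{Lie}T=\mathbb Z\Phi^\vee\otimes k$. Let $x_\alpha\in\mathfrak g_\alpha$ be Chevalley basis vectors, $h_\alpha=[x_\alpha,x_{-\alpha}]$, and $U_\alpha$ the root subgroups.

Normalize the inner product so that long roots have squared length $2$. If there is only one root length, all roots are long. Since $\Phi\ne G_2$, short roots have squared length $1$. We use the following standard facts.

**(F1)** Let $\alpha\neq\pm\beta$ be roots. Then $(\alpha,\beta)\in\{0,\pm1\}$ if one of them is long, and $(\alpha,\beta)\in\{0,\pm\frac12\}$ otherwise. Commuting roots have nonnegative inner product, and the converse holds if one of them is long. Root strings are unbroken.

**(F2)** Let $\sigma$ be a long root and $\alpha$ a root. Then $\sigma-\alpha$ is a root if and only if $(\sigma,\alpha)=1$. In that case it has the same length as $\alpha$.

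**(F3)** If $\alpha,\beta$ are short and one of $\alpha\pm\beta$ is a long root, then $\alpha\perp\beta$ and both are long roots.

**(F4)** We have $[x_\alpha,x_\beta]=0$ if and only if $\alpha$ and $\beta$ commute. If $\alpha\ne\pm\beta$, then $h_\alpha,h_\beta$ are linearly independent.

To see (F4), note that the structure constants are $\pm1$ or $\pm2$, and that each coroot belongs to a basis of $\mathbb Z\Phi^\vee$. A base of the coroots in the plane of $\alpha^\vee,\beta^\vee$ extends to a base of $\Phi^\vee$, and in that base $\alpha^\vee,\beta^\vee$ have determinant $\pm1$ or $\pm2$. In both places $\pm2$ occurs only if there are two root lengths, and then $p\ne2$.

**Lemma 1.** *Every commuting subset of $\Phi$ has at most $r$ elements. The $B$-fixed points of $\mathbb E(\mathfrak g)$ are the $\mathfrak a_R$ with $R\in\mathcal I$. Their $G$-orbits are closed and distinct, and $G/P_R\to G\cdot\mathfrak a_R$ is an isomorphism.*

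*Proof.* If $R\subset\Phi$ is commuting, then $\mathfrak a_R$ is elementary, so $|R|\le r$. Also $U_\epsilon\cdot x_\alpha\subset\sum_{m\ge0}\mathfrak g_{\alpha+m\epsilon}$. By (F4) and the fact that root strings are unbroken, for every root $\epsilon$ we get
$$[x_\epsilon,\mathfrak a_R]\subset\mathfrak a_R\quad\Longrightarrow\quad U_\epsilon\subset P_R.\tag{1}$$
In particular, $\mathfrak a_R$ is $B$-stable if $R$ is a commuting ideal.

Conversely, a $B$-stable elementary subalgebra meets $\mathfrak t$ trivially, so it is a sum of root spaces. It contains no $x_{-\epsilon}$ with $\epsilon>0$, since it would then contain $h_\epsilon$. By (F4) it is $\mathfrak a_R$ for a commuting ideal $R$. Borel's fixed point theorem gives such an ideal with $r$ elements. This proves the second assertion.

Let $R\in\mathcal I$. The orbit of $\mathfrak a_R$ is closed because $P_R\supset B$. If $g\cdot\mathfrak a_R=\mathfrak a_{R'}$ with $R'\in\mathcal I$, then $P_R$ and $P_{R'}$ are conjugate standard parabolic subgroups, hence equal. So $g\in N_G(P_R)=P_R$ and $R=R'$.

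The kernel of the differential of the orbit map is the normalizer of $\mathfrak a_R$ in $\mathfrak g$. It is $T$-stable, so it lies in $\operatorname{Lie}P_R$ by (1). Hence the orbit map is separable and $G/P_R\cong G\cdot\mathfrak a_R$. ∎

From now on fix $R\in\mathcal I$. By Lemma 1, no commuting subset of $\Phi$ is larger than $R$. In particular, every root outside $R$ fails to commute with some element of $R$.

## 3. The key inequality

For a root $\beta$, put
$$N(\beta)=\{\gamma\in R:\ \beta+\gamma\text{ is a long root}\}.$$
By (F2), the elements of $N(\beta)$ have the same length as $\beta$.

**Proposition 2.** *Let $\beta$ be a root outside $R\cup-R$. Then $|N(\beta)|\ge1$ if $\beta$ is short, and $|N(\beta)|\ge2$ if $\beta$ is long.*

*Proof.* The long roots form a root system of full rank. Let $D$ be its closed Weyl chamber determined by the positive long roots. Any two vectors of $D$ have nonnegative inner product. We first observe that
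$$\text{every short root }\gamma\in R\text{ lies in }D.\tag{2}$$
Otherwise $(\gamma,\epsilon)=-1$ for some long $\epsilon>0$. Then $\gamma$ and $\gamma+\epsilon$ both lie in $R$, but their sum is the root $s_\gamma\epsilon$.

**Short roots.** Let $\beta$ be short, and move it to a root $\gamma\in D$ by reflections in long roots. We claim that $\gamma\in R$.

If not, some $\delta\in R$ does not commute with $\gamma$. Since $\gamma\in D$, the root $\delta$ is short by (F1). So $\delta\in D$ by (2), and $(\gamma,\delta)\ge0$. Thus the root $\gamma+\delta$ is long. By (F3), $\gamma-\delta$ is a long root whose hyperplane strictly separates $\gamma$ from $\delta$. This is impossible, as both lie in $D$.

So $\gamma\in R$, and hence $\gamma\ne\pm\beta$. Write $\beta-\gamma$ as a sum of $m\geq1$ long roots with $m$ minimal. By minimality no two summands make an obtuse angle, so $2m\le|\beta-\gamma|^2\le3$. Thus $\beta-\gamma$ is a long root, and $\gamma\in N(\beta)$ by (F3).

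**Long roots.** If $\beta>0$ is long, then $\gamma\mapsto\gamma+\beta$ maps $N(\beta)$ injectively into $N(-\beta)$. So it suffices to treat positive $\beta$. For these, (F1) and (2) give
$$N(\beta)=\{\gamma\in R:(\gamma,\beta)=-1\}=\{\gamma\in R:\gamma\text{ does not commute with }\beta\}.$$
This set is nonempty when $\beta\notin R$.

Suppose that $N(\beta)=\{\alpha\}$ for some positive long root $\beta\notin R$, and choose such a $\beta$ of greatest height. Put $R_0=R\setminus\{\alpha\}$ and $\sigma=\alpha+\beta\in R_0$. The roots $\alpha,\beta,\sigma$ are long. We show that $\Phi$ has type $A_2$.

*Step 1. If $\epsilon>0$ and $(\beta,\epsilon)<0$, then $s_\epsilon\beta\in R$.*

We have $s_\epsilon\beta=\beta+m\epsilon$ with $m>0$. Let $\gamma\in N(s_\epsilon\beta)$. Then $(\gamma,\beta)+m(\gamma,\epsilon)=-1$ and $(\gamma,\beta)\ge-1$, so $(\gamma,\epsilon)\le0$. As $R$ is an ideal, $s_\epsilon\gamma\in R$, and therefore $s_\epsilon\gamma\in N(\beta)$. Thus $|N(s_\epsilon\beta)|\le1$. Since $s_\epsilon\beta$ is higher than $\beta$, it must lie in $R$.

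*Step 2. $R_0$ is an ideal.*

Otherwise $\alpha=\gamma+\epsilon$ with $\gamma\in R_0$ and $\epsilon>0$. From $(\alpha,\beta)=-1$ and $(\gamma,\beta)\ge0$ we get $(\gamma,\beta)=0$ and $(\epsilon,\beta)=-1$. By Step 1, $s_\epsilon\beta\in R$. This root does not commute with $s_\epsilon\alpha$, so $s_\epsilon\alpha\notin R$.

If $\epsilon$ is long, then $s_\epsilon\alpha=\gamma\in R$, a contradiction. So $\epsilon$ and $\gamma$ are short and orthogonal, and $s_\epsilon\alpha=\gamma-\epsilon$. This has inner product $1$ with $\beta$, so $\epsilon'=\gamma-\epsilon-\beta$ is a long root. We have $(\gamma,\epsilon')=1$, so $\epsilon'>0$ by (2). Also $(\beta,\epsilon')=-1$. Step 1 now gives $s_\epsilon\alpha=\beta+\epsilon'=s_{\epsilon'}\beta\in R$, again a contradiction.

*Step 3. The only roots outside $R_0$ that commute with all of $R_0$ are $\alpha$ and $\beta$.*

Let $\xi$ be a third. The sets $R_0\cup\{\alpha,\xi\}$ and $R_0\cup\{\beta,\xi\}$ are larger than $R$, so $\xi$ commutes with neither $\alpha$ nor $\beta$. Then $(\xi,\sigma)<0$ by (F1), although $\sigma\in R_0$.

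*Step 4. $R_0=\{\sigma\}$.*

Every positive root is joined to the highest root by a chain of roots obtained by adding simple roots one at a time. So if the ideal $R_0$ is larger than $\{\sigma\}$, it contains a root $\omega$ with $\omega-\sigma\in\Phi$, that is, with $(\omega,\sigma)=1$. Choose such an $\omega\in R_0$ of greatest height.

The inner products of an element of $R_0$ with $\alpha$ and $\beta$ lie in $\{0,1\}$. The statements of Steps 2 and 3 are symmetric in $\alpha$ and $\beta$, so we may assume that $(\omega,\alpha)=1$ and $(\omega,\beta)=0$. Since $R_0$ is an ideal not containing $\alpha$,
$$\gamma\in R_0,\ (\gamma,\alpha)=1\quad\Longrightarrow\quad\gamma-\alpha\in\Phi^+.\tag{3}$$

Thus $\rho=\omega-\alpha$ is a positive root with $(\rho,\alpha)=-1$ and $(\rho,\beta)=1$. It is not in $R_0\cup\{\alpha,\beta\}$. By Step 3, some $\gamma\in R_0$ does not commute with $\rho$, and by Step 2, $\gamma+\rho\in R_0$. This forces $(\gamma,\alpha)=1$ and $(\gamma,\beta)=0$, so $(\gamma+\rho,\sigma)=1$. But $\gamma+\rho=\omega+(\gamma-\alpha)$ is higher than $\omega$ by (3). This contradiction proves Step 4.

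Since $\{\sigma\}$ is an ideal, every positive root commutes with $\sigma$. By Step 3, $\Phi^+=\{\alpha,\beta,\sigma\}$. So $\Phi$ has the excluded type $A_2$. ∎

## 4. Deformations along a ray

Put $\mathfrak a=\mathfrak a_R$ and
$$\mathfrak c=\mathfrak t\oplus\bigoplus_{\beta\in\Phi\setminus R}\mathfrak g_\beta,\qquad M=\operatorname{Hom}_k(\mathfrak a,\mathfrak c).$$
Taking graphs identifies $M$, $T$-equivariantly, with an open subset of $\operatorname{Gr}(r,\mathfrak g)$, with $0$ corresponding to $\mathfrak a$. An element of $M$ of weight $\lambda$ sends $\mathfrak g_\alpha$ into $\mathfrak c\cap\mathfrak g_{\alpha+\lambda}$. In particular, $0$ is not a weight of $M$.

The differential of the orbit map $g\mapsto g\cdot\mathfrak a$ is
$$\iota:\mathfrak g\to M,\qquad \iota(z)(x)=\text{the }\mathfrak c\text{-component of }[z,x].$$

**Proposition 3.** *Let $0\ne\psi\in M\cap\mathbb E(\mathfrak g)$, and suppose that the weights occurring in $\psi$ lie on one ray from the origin. Let $\phi$ be the nonzero component of $\psi$ whose weight $\lambda$ is nearest the origin. Then $\phi\in\iota(\mathfrak g)$.*

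*Proof.* For $\alpha,\gamma\in R$, take the component of weight $\alpha+\gamma+\lambda$ in $[x_\alpha+\psi x_\alpha,\,x_\gamma+\psi x_\gamma]=0$. This gives
$$[\phi x,y]=[\phi y,x]\qquad(x,y\in\mathfrak a).\tag{4}$$
There are three possibilities for $\lambda$.

### Case 1: $\lambda=-\eta$ or $\lambda=-2\eta$, with $\eta\in R$

All weights of $\psi$ are negative integer multiples of $\eta$. Let $H=\langle U_\eta,U_{-\eta}\rangle\cong \mathrm{SL}_2$. The nilpotent element $e=x_\eta+\psi x_\eta$ lies in $\operatorname{Lie}(TH)$. Since $TH/H$ is a torus, $e\in\operatorname{Lie}H$. A nilpotent $2\times2$ matrix with upper right entry $1$ is conjugate to $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ by a lower unitriangular matrix. So $e=u\cdot x_\eta$ with $u\in U_{-\eta}$.

For $\alpha\in R\setminus\{\eta\}$, write
$$u^{-1}\cdot(x_\alpha+\psi x_\alpha)=x_\alpha+y,\qquad y\in\textstyle\sum_{m>0}\mathfrak g_{\alpha-m\eta}.$$
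This element commutes with $u^{-1}\cdot e=x_\eta$, so $[x_\eta,y]=0$. By (F1) and (F4), $\operatorname{ad}x_\eta$ is injective on the displayed sum. Hence $y=0$.

Thus $\psi x=u\cdot x-x$ for all $x\in\mathfrak a$, and $u\ne1$ because $\psi\neq0$. So $\phi$ is a multiple of $\iota(x_{-\eta})\ne0$.

### Case 2: $\lambda$ is a root outside $-R$

Let $V=\{\alpha\in R:\alpha+\lambda\in\Phi\setminus R\}$. For $\alpha\in V$ we have $\phi x_\alpha=c_\alpha[x_\lambda,x_\alpha]$ with $c_\alpha\in k$. For the other $\alpha\in R$, both $\phi$ and $\iota(x_\lambda)$ vanish on $x_\alpha$. So it suffices to show that the $c_\alpha$ are all equal.

Suppose that $\alpha\in V$ and that $\gamma\in R$ does not commute with $\alpha+\lambda$. By the Jacobi identity, $[[x_\lambda,x_\gamma],x_\alpha]=[[x_\lambda,x_\alpha],x_\gamma]\neq0$. Together with (4), this shows:
$$\gamma\in R\text{ does not commute with }\alpha+\lambda\quad\Longrightarrow\quad\gamma\in V\text{ and }c_\gamma=c_\alpha.\tag{5}$$
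Also $\alpha+\lambda\notin-R$, since otherwise the root $-\lambda$ would be a sum of two elements of $R$. So Proposition 2 applies to $\alpha+\lambda$.

Assume that the $c_\alpha$ are not all equal. Take any $\alpha\in V$, and then $\alpha'\in V$ with $c_{\alpha'}\ne c_\alpha$. Take any $\gamma\in N(\alpha+\lambda)$ and $\gamma'\in N(\alpha'+\lambda)$. By (5), both lie in $V$, with $c_\gamma=c_\alpha$ and $c_{\gamma'}=c_{\alpha'}$. Consider the long roots
$$\sigma=\alpha+\gamma+\lambda,\qquad\sigma'=\alpha'+\gamma'+\lambda.$$
By (F2), $(\sigma,\alpha)=(\sigma,\gamma)=1$, so $(\sigma,\lambda)=0$.

Let $\delta\in\{\alpha',\gamma'\}$. By (5), $\delta$ commutes with $\alpha+\lambda$ and $\gamma+\lambda$, and $\delta+\lambda$ commutes with $\alpha$ and $\gamma$. Adding the four nonnegative inner products gives
$$0\le(\sigma+\lambda,\delta)+(\sigma-\lambda,\delta+\lambda)=2(\sigma,\delta)-|\lambda|^2.$$
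So the integer $(\sigma,\delta)$ is at least $1$. Hence $(\sigma,\sigma')\ge2$, which means $\sigma=\sigma'$.

This determines $\gamma$, so $|N(\alpha+\lambda)|=1$. By Proposition 2, $\alpha+\lambda$ is short. As $\alpha$ was arbitrary, all roots in $V+\lambda$ are short. In particular $\sigma-\alpha=\gamma+\lambda$ is short, so $\alpha$ is short by (F2). Thus all roots in $V$ are short as well.

It follows that $(\lambda,\alpha')=-\frac12|\lambda|^2\le-\frac12$ and $(\alpha,\alpha')\le\frac12$. So $v=(\alpha+\lambda)+\alpha'$ satisfies $|v|^2\le2$. Since $(v,\sigma)=2$, we get $v=\sigma$. Then $\alpha'$ does not commute with $\alpha+\lambda$, contradicting (5).

### Case 3: $\lambda\notin\Phi$, and $\lambda\neq-2\eta$ for all $\eta\in R$

We show that this case does not occur. Let $S=\{\alpha\in R:\phi x_\alpha\ne0\}$. For $\alpha\in S$, the weight $\beta=\alpha+\lambda$ is a root outside $R$. We have $(\alpha,\beta)\le0$, since $\beta-\alpha\notin\Phi\cup\{0\}$.

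Moreover $\beta\notin-R$. Indeed, suppose $\beta=-\gamma$ with $\gamma\in R$. Then $\gamma\ne\alpha$, and (4) for $x_\alpha,x_\gamma$ makes $h_\gamma$ a multiple of $h_\alpha$, contrary to (F4). So Proposition 2 applies to $\beta$.

If $\gamma\in N(\beta)$, then $\gamma\in S$ by (4). So $(\beta+\gamma)-\alpha=\gamma+\lambda$ is a root. By (F2),
$$(\gamma,\alpha)=1-(\beta,\alpha)\ge1\qquad\text{and}\qquad|\gamma+\lambda|=|\alpha|.\tag{6}$$

*We can choose $\alpha\in S$ so that $\beta$ is long.* If $\beta$ is short, take $\gamma\in N(\beta)$. Then $\gamma$ is short and $\beta-\gamma$ is a root by (F3), so $\gamma\ne\alpha$. By (6) and (F1), $\alpha$ is long, and hence so is $\gamma+\lambda$. Replace $\alpha$ by $\gamma$.

Now Proposition 2 gives distinct long roots $\gamma_1,\gamma_2\in N(\beta)$. One of them differs from $\alpha$, so (6) and (F1) force $(\alpha,\beta)=0$. Therefore
$$(\gamma_i,\alpha)=1,\qquad(\gamma_i,\beta)=-1,\qquad(\gamma_i,\lambda)=-2\qquad(i=1,2).$$
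Since $\gamma_1\in S$, we have $\gamma_1+\lambda\ne-\gamma_2$. So $-1\le(\gamma_1+\lambda,\gamma_2)=(\gamma_1,\gamma_2)-2$. Thus
$$(\gamma_1,\gamma_2)=1,\qquad(\gamma_1+\lambda,\gamma_2)=-1,\qquad(\gamma_2+\lambda,\gamma_2)=0.\tag{7}$$

This cannot happen in type $A$. There the only roots having inner product $1$ with two orthogonal roots $\alpha=e_a-e_b$ and $-\beta=e_c-e_d$ are $e_a-e_d$ and $e_c-e_b$, and these are orthogonal. Hence $p\ne2$.

Put $z=x_{\gamma_1-\gamma_2}$, $x=x_\alpha$, $y_2=x_{\gamma_2}$ and $y_1=[z,y_2]\ne0$. The long root $\gamma_1-\gamma_2$ is orthogonal to $\alpha$ and $\beta$, so $z$ commutes with $x$ and $\phi x$. Applying $\operatorname{ad}z$ to $[\phi y_2,x]=[\phi x,y_2]$ and using (4) gives
$$[[z,\phi y_2],x]=[\phi x,y_1]=[\phi y_1,x].$$
The map $\operatorname{ad}x$ is injective on $\mathfrak g_{\gamma_1+\lambda}$, because $\gamma_1+\lambda+\alpha=\gamma_1+\beta$ is a root. So $[z,\phi y_2]=\phi y_1$.

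By (7), $[\phi y_2,y_2]=0$ and $[\phi y_1,y_2]\ne0$. But applying $\operatorname{ad}z$ to the first relation and using (4) gives
$$0=[\phi y_1,y_2]+[\phi y_2,y_1]=2[\phi y_1,y_2],$$
a contradiction. ∎

## 5. Proof of the Theorem

Choose a $T$-stable linear complement $\Sigma$ to $\iota(\mathfrak g)$ in $M$.

**The point $0$ is isolated in $\Sigma\cap\mathbb E(\mathfrak g)$.** Otherwise an irreducible component through $0$ has positive dimension, and it is $T$-stable. Among the closed irreducible $T$-stable subsets of $\Sigma\cap\mathbb E(\mathfrak g)$ containing $0$, choose $C$ of least positive dimension. Some $T$-eigenvector $f\in M^*$ is not identically zero on $C$. A component of $C\cap\{f=0\}$ through $0$ is $T$-stable of dimension $\dim C-1$. So $\dim C=1$.

Take $0\ne\psi\in C$. It is not $T$-fixed, so $C=\overline{T\psi}$, and the weights of $\psi$ span a line. If two of them pointed in opposite directions, a monomial in two corresponding coordinates would be a $T$-invariant function vanishing at $0$ but not at $\psi$. This is impossible, since $0\in\overline{T\psi}$. So the weights of $\psi$ lie on a ray. By Proposition 3, a nonzero weight component of $\psi$ lies in $\Sigma\cap\iota(\mathfrak g)=0$, a contradiction.

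**The orbit $G\cdot\mathfrak a$ is open in $\mathbb E(\mathfrak g)$.** Choose an open set $\Sigma'\subset\Sigma$ with $\Sigma'\cap\mathbb E(\mathfrak g)=\{0\}$. The action map $G\times\Sigma'\to\operatorname{Gr}(r,\mathfrak g)$ is a morphism of smooth varieties. Its differential at $(1,0)$ has image $\iota(\mathfrak g)+\Sigma=M$. So it is smooth, hence open, near $(1,0)$, and its image contains a neighbourhood of $\mathfrak a$. Since $\mathbb E(\mathfrak g)$ is $G$-stable, this image meets $\mathbb E(\mathfrak g)$ exactly in $G\cdot\mathfrak a$. Thus $G\cdot\mathfrak a$ contains a neighbourhood of $\mathfrak a$ in $\mathbb E(\mathfrak g)$, and so it is open.

**There are no other orbits.** The complement of $\bigcup_{R\in\mathcal I}G\cdot\mathfrak a_R$ in $\mathbb E(\mathfrak g)$ is therefore closed, hence projective. It is $B$-stable, and by Lemma 1 it has no $B$-fixed point. By Borel's fixed point theorem it is empty.

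By Lemma 1, $\mathbb E(\mathfrak g)$ is thus the disjoint union of the open and closed subvarieties $G\cdot\mathfrak a_R\cong G/P_R$, for $R\in\mathcal I$. ∎
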